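# Commuting Hamiltonians in arbitrary geometry: bounded degree suffices, and finite gauge theories are in NP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the commuting local Hamiltonian problem for arbitrary constant locality and local dimension, with no assumption on the geometry. We first show that every instance reduces, given a classical witness, to one in which each qudit meets a constant number of terms. We then show that the problem is NP-complete for *gauge Hamiltonians*, and that their ground states can be prepared by polynomial-size circuits. This class contains lattice gauge theories with arbitrary finite gauge groups, twists and charges, on any complex of bounded degree. It also contains bounded-degree Hamiltonians made of commuting Clifford terms. The general problem remains open, but dense interactions and finite non-abelian gauge symmetry are ruled out as sources of quantum hardness.

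## 1 Introduction

Deciding whether a set of local constraints on $n$ bits can be satisfied is NP-complete. When the constraints are replaced by local operators on $n$ qudits, the resulting local Hamiltonian problem is QMA-complete [KSV02]. Between the two lies the commuting local Hamiltonian problem (CLH), in which the terms commute pairwise. Its ground states can be highly entangled [Kit03], and even all of its low-energy states can require deep circuits [ABN23]. Yet no family of instances is known to be harder than NP.

Bravyi and Vyalyi [BV05] placed two cases in NP: 2-local terms, and terms that are tensor products of single-qubit operators. Later work added 3-local terms on qubits [AE11], two-dimensional systems of qubits [Sch11, AKV18], and qutrits or factorized terms on the square lattice [IJ23]. Rank-one terms have been handled in two dimensions and on some three-dimensional complexes [BH24]. Each of these results needs very small locality, very small local dimension, or a low-dimensional geometry. In the other direction, Gosset, Mehta and Vidick [GMV17] showed that ground space connectivity is QCMA-complete for commuting Hamiltonians, and asked whether CLH itself has QMA-hard instances. Shalit and Zhandry [SZ26] recently gave oracle evidence against BQP-hardness.

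In this paper we examine two places where hard instances could be hiding. The first is density: a qudit may take part in polynomially many terms. The second is non-abelian gauge symmetry in a non-planar geometry. For a pure gauge theory, a flat connection is a classical witness. Once charges and twists are present, one must also decide whether the stabilizer of that connection fixes a vector in an exponentially large tensor product. With many coupled gauge groups, this stabilizer is itself non-abelian and exponentially large. Questions of this form include the positivity of Kronecker coefficients, which is in QMA [BCG+24] and is not known to be in NP. We show that neither feature takes CLH beyond NP.

**Theorem (Informal).** *Fix any locality and any local dimension.*

1. *Every satisfiable commuting Hamiltonian can be refined, term by term, into a satisfiable commuting Hamiltonian of bounded degree. Hence CLH is in NP if its bounded-degree case is.*
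2. *For gauge Hamiltonians of bounded degree, in any geometry, CLH is in NP. The witness describes a polynomial-size circuit that prepares a ground state.*

The first part holds for all commuting Hamiltonians. The second concerns a restricted class, defined in Section 2. We do not settle the general problem.

The first part combines the sunflower lemma [ER60] with the induced algebras of [BV05]. If many terms overlap in the same few qudits, most of them can use those qudits only as a classical control. Approximate statements in this spirit are known for high-degree and locally expanding graphs [BrH13, AE15], while ours is exact. For non-commuting Hamiltonians there are obstructions to degree reduction [AZ19].

The second part rests on an elimination procedure that extends Gaussian elimination for stabilizer codes to non-abelian groups. Commutation and locality force the minimal normal subgroups of the gauge group to have bounded order. We show that such a subgroup can always be used to shrink the Hilbert space, by operations on pairs of small subsystems. The ingredients from group theory are classical: Clifford's analysis of normal subgroups [Cli37], and subgroup towers for permutation groups with bounded orbits [Bab79, FHL80]. The closest earlier result is that of Ni, Buerschaper and Van den Nest [NBV15], building on [VdN11]. They proved NP-completeness for stabilizer groups made of tensor products of $X$, $S$ and a phase, using the fact that these matrices are monomial. Corollary 12 extends their upper bound to every finite local group, whether or not it is monomial or solvable.

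Section 2 defines the problems. Section 3 gives the reduction to bounded degree, and Section 4 treats gauge Hamiltonians. We conclude in Section 5. The implementation of the verifier is given in Appendix A.

## 2 Preliminaries

All parameters other than the numbers of sites and terms are constants. Matrix entries are algebraic numbers of bounded degree and are given exactly. The *support* of an operator is the set of sites on which it acts non-trivially. The *degree* of a family of operators is the largest number of its members whose supports contain a given site. If a group $G$ acts on a space $V$, then $V^G$ denotes the subspace of fixed vectors.

An *algebra* is a set of operators on a finite-dimensional space that contains $I$ and is closed under linear combinations, products and adjoints. An algebra with trivial center is a *factor*. For a factor there is a decomposition $V=V'\otimes V''$ in which it consists of all operators on $V'$. Every unitary that normalizes the factor then has the form $u'\otimes u''$.

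Let $Q$ be Hermitian and let $C$ be a set of sites. The *induced algebra* $\mathcal A_Q(C)$ is generated by the partial matrix elements $\langle y|Q|z\rangle$, where $y,z$ are basis states of the sites in $\operatorname{supp}Q\setminus C$. Taking partial matrix elements of a commutator gives the following.

**Lemma 1** ([BV05]). *If $O$ commutes with $Q$ and $\operatorname{supp}O\cap\operatorname{supp}Q\subseteq C$, then $O$ commutes with $\mathcal A_Q(C)$. If $O$ is also Hermitian, then $\mathcal A_O(C)$ commutes with $\mathcal A_Q(C)$.*

**Definition 2** (CLH$(k,d)$). Given commuting projectors $P_1,\dots,P_m$ on $n$ qudits of dimension $d$, each supported on at most $k$ qudits, decide whether $P_1\cdots P_m\neq0$.

Equivalently, we ask whether $\sum_i(I-P_i)$ has ground energy zero. The problem for general commuting terms reduces to this one, because a witness can name an eigenvalue for each term.

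We now define gauge Hamiltonians. Each site has three registers, any of which may be trivial:

- a *label* $\mathbb C^a$;
- a *Clifford register* of $q$ qubits;
- a *spin* $\mathbb C^r$.

Fix a finite group $K\le U(r)$ with algebraic entries, and an integer $\ell$.

**Definition 3** (Gauge unitary). A gauge unitary is an operator
$$
U=\sum_{x}\omega_x\,|\sigma(x)\rangle\langle x|\otimes C_x\otimes u_{x,1}\otimes\cdots\otimes u_{x,n}.
$$
Here $\sigma$ is a permutation of the label strings, $\omega_x$ is an $\ell$-th root of unity, $C_x$ is a circuit of Hadamard, $S$ and CNOT gates on the Clifford registers, and $u_{x,j}\in K$ acts on spin $j$.

The gauge unitaries form a finite group, and their entries lie in a fixed number field $\mathbb F$.

**Definition 4** (GCLH). An instance consists of the following data.

- Groups $G_1,\dots,G_m$ of gauge unitaries, each acting on at most $k$ sites, such that $G_fG_{f'}=G_{f'}G_f$ for all $f,f'$.
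- Commuting projectors $Q_1,\dots,Q_{m'}$, called *matter terms*, each acting on at most $k$ sites. Each is diagonal in the labels, acts trivially on the Clifford registers, and commutes with every element of every $G_f$. Any two act non-trivially on at most one common spin.

Each site belongs to at most $\Delta$ of the groups and matter terms. Decide whether some nonzero vector is fixed by all the groups and all the matter terms.

The conditions are local and can be checked efficiently. The projectors $P_f=|G_f|^{-1}\sum_{g\in G_f}g$ commute, since $P_fP_{f'}$ is the average over the group $G_fG_{f'}$. So GCLH is a special case of CLH, and we call its Hamiltonians *gauge Hamiltonians*. It includes the following bounded-degree families.

* **Commuting gauge unitaries.** Take each $G_f$ cyclic. This covers classical constraints, the stabilizer Hamiltonians of [ABN23], commuting Clifford terms, and commuting permutation matrices with phases.
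* **Quantum doubles** [Kit03] of any finite group, on any 2-complex. The labels carry the connection. The group at a vertex consists of its gauge transformations, which may also act on a spin in an arbitrary representation. Flatness of a face is imposed by a diagonal sign.
* **Twisted gauge theories** [HWW13]. The twist enters through $\omega_x$. Each gauge transformation is defined to be the identity wherever the connection is not flat near its vertex.
* **Non-abelian LDPC codes** whose $X$-checks are dressed with CZ gates, as studied in [ZKH26, CLKS26], whenever the commutator of two dressed checks is a product of nearby $Z$-checks. Let $G_f$ be generated by one dressed check and those $Z$-checks.
* **Arbitrary 2-local commuting Hamiltonians**, using matter terms alone.

## 3 Reduction to bounded degree

In this section the terms are arbitrary commuting projectors.

**Theorem 5.** *For all $k,d$ there is a constant $\Delta$ with the following property. Let $P_1,\dots,P_m$ be a YES instance of CLH$(k,d)$. Then each $P_i$ has a subprojector that is a tensor product of projectors on disjoint subsets of $\operatorname{supp}P_i$, such that the set of all distinct factors is commuting, has nonzero product, and has degree at most $\Delta$. The factors have descriptions of polynomial length.*

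A verifier can check that the factors commute, that they have degree at most $\Delta$, and that they refine the $P_i$. The theorem therefore gives a guided reduction, in the sense of [BH24], from CLH$(k,d)$ to its bounded-degree case. Applying the factors to a suitable basis state also gives a ground state that is a tensor network of constant bond dimension on a graph of bounded degree.

A *sunflower* with core $C$ is a family of sets $C\cup D_i$ whose *petals* $D_i$ are nonempty, pairwise disjoint and disjoint from $C$. By the sunflower lemma [ER60], for every $s$, any sufficiently large family of distinct sets of size at most $k$ contains a sunflower with $s$ members.

Let $\mathcal F$ be a list of commuting $k$-local projectors. For $Q\in\mathcal F$ and $C\subseteq\operatorname{supp}Q$, call $Q$ *classical on $C$* if $\mathcal A_Q(C)$ commutes with every member of $\mathcal F$. In that case $\mathcal A_Q(C)$ commutes with $Q$, and hence with its own generators. It is therefore commutative, and
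$$
Q=\sum_\alpha\pi_\alpha\otimes R_\alpha, \tag{1}
$$
where the $\pi_\alpha$ are its minimal projections and the $R_\alpha$ are projectors on $\operatorname{supp}Q\setminus C$.

**Lemma 6** (Classical Core Lemma). *Suppose the supports of $Q_1,\dots,Q_s\in\mathcal F$ form a sunflower with core $C$. Then all but at most $(k+1)d^{2k}$ of the $Q_i$ are classical on $C$.*

*Proof.* Write $\mathcal A_i=\mathcal A_{Q_i}(C)$. Algebras on $C$ have dimension at most $d^{2k}$. So some set $B_1$ of at most $d^{2k}$ indices generates the same algebra as all the $\mathcal A_i$. Remove $B_1$ and repeat, obtaining disjoint sets $B_1,\dots,B_{k+1}$. If $i$ lies in none of them, then $\mathcal A_i$ is contained in the algebra generated by each $B_t$.

Any $O\in\mathcal F$ meets at most $k$ petals, so it misses all the petals of some $B_t$. By Lemma 1 it commutes with the algebra generated by $B_t$, and hence with $\mathcal A_i$. ∎

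*Proof of Theorem 5.* Start with $\mathcal F=(P_1,\dots,P_m)$, omitting identity operators. Apply the following two operations for as long as possible.

* *Trim.* If $Q$ is classical on $C$ and (1) has more than one nonzero summand, replace $Q$ by one summand $Q\pi_\alpha$. Choose $\alpha$ so that the product of the list remains nonzero. This is possible because the $\pi_\alpha$ sum to $I$ and commute with the whole list.
* *Separate.* Suppose $Q=\pi\otimes R$ for a partition of its support into two nonempty sets, and both $\pi$ and $R$ commute with the whole list. Replace $Q$ by the two members $\pi$ and $R$.

Both operations keep the list commuting and its product nonzero. The descendants of $P_i$ are non-trivial projectors on disjoint subsets of $\operatorname{supp}P_i$, and their product is a subprojector of $P_i$. Trimming lowers the rank of this product, and separating increases the number of its factors. So each $P_i$ undergoes at most $d^k+k$ operations.

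Each descendant is thus obtained from $P_i$ alone by a bounded number of constant-size algebraic computations. Its entries have bounded degree and polynomial bit length.

It remains to bound the degree of the final list, after deleting repetitions. In that list, a member that is classical on $C$ has the form $\pi\otimes R$ with $\pi$ in its induced algebra on $C$.

Suppose some site lies in very many members. At most $2^{d^k}$ distinct commuting projectors share a support. By the sunflower lemma and Lemma 6, we can then find as many members
$$Q_i=\pi_i\otimes R_i$$
as we like, whose supports form a sunflower with a nonempty core $C$ and petals $D_i$, and which are classical on $C$. Each $\pi_i$ commutes with the whole list. Since $Q_i$ cannot be separated, $R_i$ fails to commute with some member $Q'_i$.

The support of $Q'_i$ meets $D_i$, and one support meets at most $k$ petals. Hence many of these supports are distinct. Pass to a subfamily in which they form a sunflower, with core $C'$ and petals $D'_i$. Discard the following indices:

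- the at most $k$ for which $D_i$ meets $C'$;
- the at most $k$ for which $D'_i$ meets $C$;
- the boundedly many for which $Q'_i$ is not classical on $C'$.

For a remaining index $i$, write $Q'_i=\pi'\otimes R'$. The operators $\pi_i,\pi'$ act inside $C\cup C'$, and $R_i,R'$ act outside it. Moreover $\pi_i$ commutes with $Q'_i$ and overlaps it only within $C'$, so $\pi_i$ commutes with $\pi'$ by Lemma 1. Therefore
$$
\pi_i\pi'\otimes R_iR'=Q_iQ'_i=Q'_iQ_i=\pi_i\pi'\otimes R'R_i .
$$
This operator is nonzero, because the product of the list is nonzero. It follows that $R_i$ commutes with $R'$, and hence with $Q'_i$. This is a contradiction. The number of members needed to reach it depends only on $k$ and $d$. ∎

## 4 NP-completeness of GCLH

Our main result is the following.

**Theorem 7.** *For every choice of the constants, GCLH is in NP. From an accepted witness one can compute a polynomial-size quantum circuit that exactly prepares a ground state. For suitable constants, GCLH is NP-complete.*

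Since the $G_f$ permute with one another, $\Gamma=G_1G_2\cdots G_m$ is a group, and its factors may be written in any order. We begin by recording what locality implies for $\Gamma$. We then give the elimination procedure, and finally assemble the verifier.

Call a finite group *$h$-thin* if it has a series of normal subgroups whose successive quotients have order at most $h$. Subgroups and quotients of an $h$-thin group are $h$-thin. A minimal normal subgroup of an $h$-thin group has order at most $h$. Indeed, it meets each term of the series either trivially or in all of itself, so it embeds in one of the quotients.

Let $\Omega$ be the set of all $\Gamma$-conjugates of the matrix units of each label and each spin, and of the operators $X$ and $Z$ on each qubit.

**Lemma 8** (Bounded Orbit Lemma). *There are constants $b,h,e$ with the following properties.*

1. *Each orbit of $\Gamma$ on $\Omega$ has at most $b$ elements, each supported on at most $k\Delta$ sites.*
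2. *An element of $\Gamma$ that fixes $\Omega$ pointwise is a scalar.*
3. *The group $\Gamma$ is $h$-thin, and its exponent divides $e$.*

*Proof.* Fix a site $j$ and write $\Gamma=\Gamma_{\rm near}\Gamma_{\rm far}$, where $\Gamma_{\rm near}$ is the product of the at most $\Delta$ groups acting on $j$. An operator on site $j$ commutes with $\Gamma_{\rm far}$. Its orbit is therefore its $\Gamma_{\rm near}$-orbit, and $|\Gamma_{\rm near}|$ is bounded. This proves the first claim.

The second claim holds because $\Omega$ generates all operators.

For the third, order the orbits and take the pointwise stabilizer of the first $t$ of them, for each $t$. These are normal subgroups, with successive quotients of order at most $b!$. The last one consists of roots of unity in $\mathbb F$, of which there are a constant number $w$. So we may take $h=\max(b!,w)$ and $e=b!\,w$. ∎

The next lemma is a form of Frobenius reciprocity. It is the only way in which the verifier discards part of the space.

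**Lemma 9** (Restriction Lemma). *Let a finite group $G$ act unitarily on $V=\bigoplus_\alpha V_\alpha$, permuting the orthogonal summands. Let $G_\alpha$ be the stabilizer of $\alpha$. Then $V^G\ne0$ if and only if $V_\alpha^{G_\alpha}\ne0$ for some $\alpha$.*

*Proof.* A nonzero $G$-fixed vector has a nonzero component in some $V_\alpha$, and this component is fixed by $G_\alpha$. Conversely, let $\psi\in V_\alpha$ be a unit vector fixed by $G_\alpha$, and let $t_1,\dots,t_p$ represent the left cosets of $G_\alpha$. The vectors $t_i\psi$ lie in different summands. Hence
$$
p^{-1/2}\sum_{i=1}^p t_i\psi \tag{2}
$$
is a unit vector fixed by $G$. ∎

We call the passage from $(G,V)$ to $(G_\alpha,V_\alpha)$ a *restriction*.

Now suppose that $V=V_1\otimes\cdots\otimes V_N$ and that every $g\in G$ acts as a tensor product of unitaries. We call the $V_i$ *pieces*. The factor of $g$ on a piece is defined up to a phase. Pieces of dimension one are discarded. Three moves preserve this form:

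* *Restrict.* Decompose one piece into at least two nonzero summands permuted by $G$, and restrict to one of them.
* *Split.* Replace a piece $V'\otimes V''$, on which $G$ acts by tensor products, by the two pieces $V'$ and $V''$.
* *Join.* Replace two pieces by their tensor product.

Joining everything would make the problem trivial at exponential cost. The point of the next theorem is that the pieces never have to grow beyond a constant.

**Theorem 10** (Elimination). *Let an $h$-thin group $G$ act by tensor products on $N$ pieces of dimension at most $c$, and suppose $V^G\neq0$. Then some sequence of $O(N^2)$ moves ends in a one-dimensional space on which the remaining group acts trivially. Throughout the sequence, every piece has dimension at most $\max(c,h)$.*

*Proof.* At each restriction we choose a summand that retains a fixed vector, which is possible by Lemma 9. The group remains $h$-thin.

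Call a piece *simple* if the only algebras on it normalized by $G$ are the scalars and the full algebra. A piece that is not simple admits a move. If the normalized algebra has a non-trivial center, then $G$ permutes the minimal projections of the center, and we restrict. Otherwise the algebra is a factor, and we split. We apply such moves until every piece is simple.

Suppose that some piece remains. We show how to force another restriction.

The group cannot act by scalars on a simple piece, since it would then normalize the diagonal matrices. So the image $\bar G$ of $G$ in $U(V)$ is non-trivial. Let $T$ be a minimal normal subgroup of $\bar G$. Then $|T|\le h$.

On any piece, the factors of the elements of $T$ span an algebra. This algebra has dimension at most $h$ and is normalized by $G$. Call the piece *active* if the algebra is not the scalars. Since the pieces are simple, the following holds:

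> $(*)$ On every active piece, $T$ spans the full algebra. In particular, every active piece has dimension at most $\sqrt h$.

As long as $(*)$ holds, there are at least two active pieces. If there were none, $T$ would be a non-trivial group of scalars. If there were exactly one, $V$ would be a multiple of an irreducible representation of $T$ of dimension greater than one. In both cases $T$ would have no nonzero fixed vector.

Join two active pieces. The result has dimension at most $h$. Consider the algebra spanned by $T$ on it.

- If this algebra has a non-trivial center, we restrict, as desired.
- Otherwise it is a factor other than the scalars. Splitting along it, if necessary, leaves one piece on which $T$ spans the full algebra and at most one on which $T$ acts by scalars. The group has not changed, $(*)$ still holds, and the number of active pieces has dropped by one.

The number of active pieces cannot fall below two, so repeating this step must lead to a restriction. We then make the pieces simple again and start over.

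Only joins increase the dimension of a piece, and they produce dimension at most $h$. Each restriction multiplies $\dim V$ by at most $1-1/\max(c,h)$, so there are $O(N)$ restrictions. There are never more than $\log_2\dim V=O(N)$ pieces, so $O(N)$ moves occur between consecutive restrictions. At the end $\dim V=1$ and there is still a fixed vector, so the group acts trivially. ∎

For Pauli stabilizers the simple pieces are qubits and $T$ is generated by one stabilizer. The procedure then reduces the weight of that stabilizer two qubits at a time, as in Gaussian elimination.

It remains to bring a gauge Hamiltonian into the form required by Theorem 10. The verifier keeps a subgroup $G\le\Gamma$ and a $G$-invariant subspace $V$. Initially $G=\Gamma$ and $V$ is the common range of the matter terms. It proceeds in four stages, with all choices supplied by the witness.

**Stage 1: labels.** The witness names a label string $x$. Consider the orbit of a single-site label projector. Its members are projectors that are diagonal in the labels and act trivially on the other registers. Their joint eigenspaces decompose $V$ into at most $2^b$ summands permuted by $G$. Restrict to the summand selected by $x$.

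After this has been done for every such orbit, the labels equal $x$ and $G$ is the stabilizer of $x$. Each $g\in G$ now acts as a phase times $C\otimes u_1\otimes\cdots\otimes u_n$, where $C$ is a Clifford circuit.

**Stage 2: Clifford registers.** Let $M$ be the group of Pauli operators on the remaining qubits, modulo phases. It is a symplectic space over $\mathbb F_2$ on which $G$ acts. While $M\neq0$, the witness gives a nonzero invariant subspace $U$ of dimension at most $b$ that is either isotropic or nondegenerate. It also gives a Clifford change of basis, as follows.

* If $U$ is isotropic, the change of basis makes it the span of $Z_1,\dots,Z_s$. The joint eigenspaces of these operators are permuted by $G$. Restrict to one of them and delete these $s$ qubits. The new space of Pauli operators is $U^\perp/U$.
* If $U$ is nondegenerate, the change of basis makes it the space of all Pauli operators on the first $\dim U/2$ qubits. These span a factor normalized by $G$, so the qubits split off as a piece. The new space of Pauli operators is $U^\perp$.

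In both cases $G$ still acts on the remaining qubits by Clifford unitaries.

**Stage 3: matter terms.** With the labels fixed, the matter terms are commuting projectors on the spins, and any two share at most one spin. By Lemma 1, their induced algebras on a spin $j$ commute with one another. Each of these algebras is normalized by $G$, because $G$ commutes with the matter terms and acts on the spins by tensor products.

Restrict spin $j$ to a minimal projection of the algebra generated by their centers. This projection commutes with all matter terms. On its range the induced algebras are commuting factors, so the range decomposes as
$$V_{j,0}\otimes\bigotimes_Q V_{j,Q},$$
where $Q$ acts only on $V_{j,Q}$ and $G$ acts by tensor products.

Do this for every spin. Then, for each $Q$, take the range of $Q$ inside $\bigotimes_jV_{j,Q}$ as a single piece, rejecting if it is zero. This range is invariant under $G$. Each $V_{j,0}$ is also a piece. The space $V$ is now a tensor product of $O(n)$ pieces of dimension at most $c=\max(2^b,r^k)$.

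**Stage 4: elimination.** The witness gives a sequence of moves on pieces of dimension at most $\max(c,h)$. The verifier accepts if the final space is one-dimensional and every generator of the final group acts on it as $1$.

These steps involve exponentially large groups and exact phases. We prove in Appendix A that they can nevertheless be carried out efficiently.

**Lemma 11.** *The steps of Stages 1–3, and the moves used in Theorem 10, can be specified with polynomially many bits. In polynomial time the verifier can check each step and compute generators of the new group, together with their action on the new space. It may instead reject, but only if the step is invalid or the new group contains a scalar other than $1$.*

*Proof of Theorem 7.*

**Soundness.** Every step is either a restriction or a new description of the same pair $(G,V)$. If the verifier accepts, the final pair has a nonzero fixed vector. Applying Lemma 9 backwards gives a nonzero vector that is fixed by $\Gamma$ and lies in the range of every matter term.

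**Completeness.** Suppose a ground state exists. By Lemma 9, every restriction can be chosen so that $V^G\neq0$ continues to hold. In particular, $G$ never contains a scalar other than $1$. Stages 1 and 3 need nothing further.

For Stage 2, Lemma 8 shows that the orbit of each single-qubit $X$ or $Z$ spans an invariant subspace of $M$ of dimension at most $b$. These subspaces together span $M$. Hence every composition factor of the $G$-module $M$ has dimension at most $b$. This property survives passing to subgroups of $G$ and to subquotients of $M$, so it holds throughout the stage.

Take $U$ to be a minimal nonzero invariant subspace. Then $\dim U\le b$. The subspace $U\cap U^\perp$ is invariant, so it equals $U$ or $0$, and $U$ is isotropic or nondegenerate. Each step removes at least one qubit from the Clifford registers, so the stage ends.

In Stage 4 the group is a subgroup of $\Gamma$ and is therefore $h$-thin. Theorem 10 supplies an accepting sequence of moves.

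**State preparation.** Run the steps in reverse, starting from the final one-dimensional space. Each change of coordinates is a Clifford circuit or an isometry of constant size.

To reverse a restriction we must produce the state (2) from $\psi$, where $p$ is bounded. Prepare $p^{-1/2}\sum_i|i\rangle$ on an ancilla and apply $t_i$ controlled on $i$. Each $t_i$ is known as a circuit of polynomial size. The summand containing $t_i\psi$ determines $i$, and it can be read from a bounded number of sites or pieces. So the ancilla can be erased exactly. The whole circuit has polynomial size.

**Hardness.** Take a 3SAT formula in which each variable occurs a bounded number of times, and store the variables in the labels. For each clause, let $G_f$ be generated by the diagonal operator that equals $-1$ on the violating assignment and $+1$ elsewhere. A fixed vector exists exactly when the formula is satisfiable. ∎

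When the generators are tensor products from the start, neither locality nor commutation is needed.

**Corollary 12.** *Fix a finite group $K\le U(r)$. Given operators $g_1,\dots,g_m$, each a tensor product of $n$ elements of $K$, deciding whether they have a common nonzero fixed vector is in NP.*

*Proof.* Every single-site operator has at most $|K|$ conjugates under the group that they generate. The rest of Lemma 8 follows as before. Now run Stage 4 alone. ∎

## 5 Conclusions

We have shown that the commuting local Hamiltonian problem reduces to its bounded-degree case, and that it lies in NP for gauge Hamiltonians in every geometry. Unless NP = QMA, a hard family of the kind asked for in [GMV17] cannot owe its hardness to dense interactions, and cannot consist of gauge Hamiltonians.

The general problem is still open. After Theorem 5, the reflections $2P_i-I$ generate an abelian group with bounded orbits on single-site operators, just as in Lemma 8. What is missing is a way to bring its action into product form, which is the purpose of Stages 1–3. We do not know how to do this for general string-net models [LW05], such as the Fibonacci model, when they are coupled in a non-planar geometry. We regard these as the natural next case.

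## Appendix A: Proof of Lemma 11

The verifier stores an element of $G$ as a pair: its permutation of $\Omega$, and its action in the current coordinates. The set $\Omega$ has size $O(n)$ and is computed by constant-size matrix operations. We first explain how generators are maintained, and then how the action is stored in each stage.

**Generators.** In every restriction, $G$ acts on a set of bounded size that indexes the summands. Let $S$ generate $G$. Find an element $t_\beta$ taking $\alpha$ to $\beta$, for each $\beta$ in the orbit of $\alpha$. By Schreier's lemma [Ser03], the stabilizer $G_\alpha$ is generated by the elements $t_{s\beta}^{-1}\,s\,t_\beta$ with $s\in S$.

To keep the list short we use Sims's filter. Order $\Omega$, and keep a table with at most one element for each pair consisting of a first moved point and its image. To insert $g$, look up its cell. If the cell is empty, store $g$ there. If it holds $t$, replace $g$ by $t^{-1}g$, which fixes a longer initial segment of $\Omega$, and repeat.

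If $g$ comes to fix all of $\Omega$, it is a scalar by Lemma 8. The verifier reads this scalar from the stored action, rejects if it differs from $1$, and otherwise discards $g$. The table generates the same group and has at most $|\Omega|^2$ entries.

**Stage 1.** An element is stored as a word $g_1g_2\cdots g_m$ with $g_f\in G_f$. To multiply it on the right by an element of $G_f$, move that element to the left, using the relations $G_{f'}G_f=G_fG_{f'}$, and absorb it into $g_f$. Each exchange is a computation of constant size. So products and inverses take polynomial time.

The action on the summands is read from the permutation of $\Omega$. If a word fixes $x$, applying its letters to $x$ one at a time gives its phase, its Clifford circuit and its spin factors.

**Stage 2.** We use two standard facts.

1. The action of a Clifford circuit on Pauli operators can be computed in polynomial time. From this action one can construct a circuit of $O(n^2)$ gates that implements the same unitary up to a phase [AG04].
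2. Amplitudes of a Clifford circuit in the computational basis can be computed exactly in polynomial time. Each nonzero amplitude is an eighth root of unity times a power of $2^{-1/2}$ [BBC+19].

The invariance of $U$ and the permutation of the eigenspaces are read from the action on Pauli operators. The same is true, up to a phase, of products, inverses, restrictions to an eigenspace, and tensor factors. After each such operation the verifier constructs a short circuit for the result. It recovers the phase, an eighth root of unity, by comparing one nonzero amplitude.

**Pieces and Stage 4.** Enlarge $e$ to a multiple of $|K|$ and of the order of the Clifford group on $b$ qubits. For $D\le\max(c,h)$, call a finite subgroup of $SU(D)$ *admissible* if it contains the center of $SU(D)$ and the $e$-th power of each of its elements is a scalar. On any piece, the determinant-one multiples of the factors of the elements of $G$ form an admissible group.

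An admissible group has exponent dividing $eD$. By Burnside's theorem, a subgroup of $GL_D(\mathbb C)$ of exponent $e'$ has order at most $(e')^{D^3}$ [CR62, §36]. A finite group has only finitely many unitary representations of a given dimension, up to unitary equivalence. Hence there are finitely many admissible groups up to unitary conjugacy. Fix a representative of each class, with algebraic entries, and call these groups *standard*. The action of an element on the pieces is stored as a root of unity times one element of a standard group for each piece.

For each admissible subgroup $L$ of a standard group, fix the following algebras:

- one algebra normalized by $L$, other than the scalars and the full algebra, if such an algebra exists;
- the spans of the normal subgroups of $L$.

The proof of Theorem 10 needs no other algebras. For every restriction or split that they define, fix bases of the new pieces in which the new groups are standard. Do the same for joins, for every subgroup of a product of two standard groups whose joined piece has an allowed dimension. Do the same for the subgroups of $K$ and of the Clifford groups that arise when pieces are first created.

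This gives a finite list of moves, depending only on the constants. Each move comes with a domain group and a finite table of its effect on the elements of that group. The phases in these tables are roots of unity, since all operators involved have finite order. The witness names moves from this list. The verifier checks that the factors of each generator lie in the domain, and then applies the table.

**Stage 3.** This is the only stage that depends on the entries of the matter terms. The decomposition of spin $j$ depends on at most $\Delta$ terms and on a subgroup of $K$. The isometry onto the range of $Q$ depends on $Q$ and on the decompositions of at most $k$ spins. We also require the chosen bases to make the new groups standard.

Each of these choices is a solution to a system of polynomial equations of constant size. The coefficients are algebraic numbers of bounded degree and polynomial bit length. A solvable system of this kind has a solution of bounded degree and polynomial bit length, and a proposed solution can be checked in polynomial time [BPR06].

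The witness lists these solutions. The verifier checks them and tabulates their effect on the finite local groups involved. The resulting phases are again roots of unity of bounded order, and the tables remain valid when $G$ later shrinks. All subsequent computation uses only these tables. ∎
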